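\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\F}{\mathcal{F}}

\title{Domination parameters beyond number $2$:\\ a solution of the Fink--Jacobson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1985 Fink and Jacobson introduced the $k$-domination number $\gamma_k$ and asked for a function $f$ such that $\gamma_k(G)<\gamma_{f(k)}(G)$ in every graph $G$ of minimum degree at least $k$. It is known that one can take $f(1)=3$ and $f(2)=5$. We prove that $f(k)$ does not exist for any $k\ge3$: for every $\ell$ there is a bipartite graph of minimum degree at least $\ell$ with $\gamma_3=\gamma_4=\dots=\gamma_\ell$. In fact, every finite sequence of nonnegative integers occurs as the sequence of increments of $\gamma_3,\gamma_4,\dots$ in some graph. We also determine what replaces $f(k)$. For graphs of large order $n$, the least $\ell$ that forces $\gamma_k<\gamma_\ell$ lies between $\frac12(k-2)^2\ln\ln n$ and $\frac12k(k+1)\ln\ln n$. The same method locates the average degree that forces an $r$-regular subgraph between $(r-2)^2\ln\ln n$ and $r(r-1)\ln\ln n$. This settles the Erd\H os--Sauer problem up to a factor $1+O(1/r)$. Finally, we show that deciding whether $\gamma_k<\gamma_\ell$ is {\sf NP}-hard for all fixed $3\le k<\ell$.
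\end{abstract}

\section{Introduction}

\subsection{Prologue}

Many domination parameters ask that a vertex be dominated several times, and a basic task of the theory is to find out which inequalities hold between them. Bonomo, Bre\v sar, Grippo, Milani\v c and Safe~\cite{BBGMS} did this for the parameters in which the demand is $2$. They divided these parameters into outer, closed and open ones, and found the sharp bounds for all pairs among thirteen invariants.

There is a second direction of comparison, in which the type of the parameter is fixed and the demand varies. Does a larger demand force a larger value? For the closed and open parameters with numerical weights it does, since lowering one positive weight by one turns a function that meets demand $k+1$ into one that meets demand $k$. For outer domination this argument fails, because a vertex that leaves the dominating set acquires a demand of its own. The resulting question is as old as $2$-domination. We answer it here, and the answer is that $2$ is the last demand for which an increase can be guaranteed.

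\subsection{Growth of the $k$-domination number}

A set $D$ of vertices of a graph $G$ is \emph{$k$-dominating} if every vertex outside $D$ has at least $k$ neighbors in $D$. The least size of such a set is $\gamma_k(G)$, and clearly $\gamma_1\le\gamma_2\le\cdots$. Fink and Jacobson~\cite{FJ1,FJ2}, who introduced these parameters, proved that $\gamma_k(G)\ge\gamma_1(G)+k-2$ whenever $\Delta(G)\ge k\ge2$. In particular, $\gamma_1<\gamma_3$ in every graph without isolated vertices. This led them to the following problem (see also~\cite{CFHV,HHS}).

\medskip
\noindent\textbf{Problem} (Fink and Jacobson, 1985). \emph{Find a function $f$ such that $\gamma_k(G)<\gamma_{f(k)}(G)$ for every graph $G$ with $\delta(G)\ge k$.}
\medskip

Chen and Jacobson~\cite{CJ} proved that $f(2)=5$ works. The graphs $C_4$ and $K_{4,4}$ show that the values $3$ and $5$ cannot be lowered. An example of Schelp (see~\cite{CFHV}) rules out $f(k)=2k+1$ in general, and shows that $f$ would have to grow at least quadratically. To our knowledge, the existence of $f(k)$ was undecided for every $k\ge3$.

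We show that $f(k)$ exists for no $k\ge3$, even if the graph is bipartite and has minimum degree as large as we please (Theorem~\ref{thm:non}). Moreover, the increments $\gamma_{k+1}-\gamma_k$ with $k\ge3$ obey no restriction other than being nonnegative (Theorem~\ref{thm:incr}). A strict increase is forced only when the demand is allowed to grow with the order $n$ of the graph. The threshold is $\bigl(\frac12k^2+O(k)\bigr)\ln\ln n$ (Theorem~\ref{thm:threshold}). In particular, the smallest graph with $\delta\ge3$ and $\gamma_3=\gamma_\ell$ has order doubly exponential in $\ell$.

\subsection{Regular subgraphs}

Our proofs connect the problem with a question of Erd\H os and Sauer from 1975: which average degree forces an $r$-regular subgraph in an $n$-vertex graph? Pyber, R\"odl and Szemer\'edi~\cite{PRS} gave a lower bound of order $\log\log n$, and Janzer and Sudakov~\cite{JS} matched it for each fixed $r\ge3$. Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM} then showed that for large $n$ the answer is $r^2\log\log n$ up to an absolute constant factor.

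We take two ideas from this line of work. Our examples are a variant of the layered random graph of~\cite{PRS}, which was refined in~\cite{CJMM} to gain the factor $r^2$. Our upper bounds come from counting hypergraph matchings with a common vertex set, a device that was combined with the sunflower lemma in~\cite{JST,CJMM}.

Three things are added here. We show that the layered graph has a one-sided sparseness property, which is stronger than having no regular subgraph and is what domination requires. We turn a local saving into a smaller dominating set without leaving any other vertex short of neighbors. Finally, we compare the degrees of consecutive neighbors of a vertex by a linear recurrence, which makes the upper and lower bounds agree in the leading constant. The last point also gives the asymptotic constant in the Erd\H os--Sauer problem as $r\to\infty$ (Theorem~\ref{thm:ES}).

\subsection{Algorithmic complexity}

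Boruzanl\i{} Ekinci and Bujt\'as~\cite{BB} proved that it is {\sf NP}-hard to decide whether $\gamma_1=\gamma_2$. By the results quoted above, the analogous question for $\gamma_k$ and $\gamma_\ell$ is trivial in graphs with $\delta\ge k$ when $k\le2$ and $\ell\ge2k+1$. We show that for $k\ge3$ it is {\sf NP}-hard for every fixed $\ell>k$.

\subsection{Organization of the paper}

Section~\ref{sec:def} contains the definitions and two quoted theorems. The main results are stated in Section~\ref{sec:comp}. The upper bounds are proved in Section~\ref{sec:upper}. Section~\ref{sec:sharp}, which can be read independently of Section~\ref{sec:upper}, gives the constructions. Section~\ref{sec:algo} contains the hardness result and some open questions.

\section{Definitions and preliminaries}\label{sec:def}

Graphs are finite, simple and nonempty. We write $N(x)$ for the neighborhood of a vertex $x$, and $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree of $G$.

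\begin{definition}
For $n>k$, let $f(k,n)$ be the least $\ell$ such that $\gamma_k(G)<\gamma_\ell(G)$ for every graph $G$ with $\delta(G)\ge k$ and at most $n$ vertices. Let $d(r,n)$ be the least integer $d$ such that every $n$-vertex graph of average degree at least $d$ has an $r$-regular subgraph.
\end{definition}

If $G$ has at most $n$ vertices and $\delta(G)\ge k$, then $\gamma_k(G)<|V(G)|=\gamma_n(G)$. Thus $f(k,n)$ is well defined, and the problem of Fink and Jacobson asks for a bound on it that is independent of $n$.

\bigskip
\noindent\textbf{Sparse bipartite graphs.} We write $B=(X,Y)$ for a bipartite graph with sides $X$ and $Y$, in this order. For $T\subseteq X$ put
$$N_k(T)=\{y\in Y: |N(y)\cap T|\ge k\}.$$

\begin{definition}
The graph $B=(X,Y)$ is \emph{$k$-sparse} if $|N_k(T)|<|T|$ for every nonempty $T\subseteq X$.
\end{definition}

\begin{prp}\label{prp:basic}
Let $B=(X,Y)$ be a bipartite graph.
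\begin{enumerate}[(a)]
\item If $D$ is a $j$-dominating set of $B$ and $T=D\cap X$, then $|D|\ge|Y|+|T|-|N_j(T)|$.
\item If $B$ is $k$-sparse and $\delta(B)\ge\ell\ge k$, then $Y$ is the unique minimum $j$-dominating set of $B$ for every $j\in\{k,\dots,\ell\}$.
\item If $B$ is $k$-sparse, then it has no $k$-regular subgraph.
\end{enumerate}
\end{prp}

\begin{proof}
Part (a) holds because $Y\setminus D\subseteq N_j(T)$. In (b), the set $Y$ is $j$-dominating. Let $D$ be any $j$-dominating set and $T=D\cap X$. If $T=\emptyset$, then $D=Y$. Otherwise $|D|>|Y|$ by (a), since $N_j(T)\subseteq N_k(T)$. For (c), the two sides $T\subseteq X$ and $S\subseteq Y$ of a $k$-regular subgraph would satisfy $|S|=|T|>0$ and $S\subseteq N_k(T)$.
\end{proof}

\noindent\textbf{Two sequences of constants.} For $r\ge3$ and $x\ge1$ let
$$\varphi_r(x)=\sum_{j=1}^{r-1}\bigl(1-x^{-j}\bigr).$$
This function increases from $0$ towards $r-1$, and $r-1>r/(r-1)>1$. Hence there are unique positive numbers $\alpha_r<\beta_r$ with
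$$\varphi_r\bigl(e^{1/\alpha_r}\bigr)=\frac r{r-1},\qquad \varphi_r\bigl(e^{1/\beta_r}\bigr)=1.$$
For example, $e^{1/\alpha_3}=1+\sqrt3$ and $e^{1/\beta_3}=(1+\sqrt5)/2$. The first equation has no solution for $r=2$, and this is where the cases $k\le2$ and $k\ge3$ part.

\begin{prp}\label{prp:const}
For every $r\ge3$ we have $\frac12(r-2)^2<\alpha_r<\beta_r<\binom r2$.
\end{prp}

\begin{proof}
Since $1-e^{-z}<z$ for $z>0$, we have $\varphi_r\bigl(e^{1/\binom r2}\bigr)<1$, which gives the last inequality. For the first, put $h=r-2$. We need $\varphi_r(e^{2/h^2})>r/(r-1)$. For $r=3$ this follows from $e^2>1+\sqrt3$. Let $h\ge2$ and $z=2(h+1)/h^2$. Then
$$e^z>1+z+\frac{z^2}2>1+\frac2h+\frac4{h^2}\ge\frac{h+1}{h-1},$$
so $1-e^{-z}>2/(r-1)$. By concavity, $1-e^{-jz/(r-1)}\ge\frac j{r-1}(1-e^{-z})$ for $1\le j\le r-1$. Summing over $j$ gives $\varphi_r(e^{2/h^2})\ge\frac r2(1-e^{-z})>r/(r-1)$.
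\end{proof}

\noindent\textbf{Quoted results.} The next two theorems are used only for the upper bound in Theorem~\ref{thm:ES}. The results on domination do not depend on them. A \emph{sunflower with $r$ petals} is a family of $r$ distinct sets any two of which have the same intersection, called the \emph{core}.

\begin{thm}[Janzer and Sudakov~\cite{JS}]\label{thm:JS}
For every $r$ there is a constant $C$ such that, for all $\Delta\ge16$, a graph with $p$ vertices, maximum degree at most $\Delta$ and no $r$-regular subgraph has at most $Cp\ln\ln\Delta$ edges.
\end{thm}

\begin{thm}[Bell, Chueluecha and Warnke~\cite{BCW}, building on~\cite{ALWZ}]\label{thm:sun}
There is a constant $C'$ such that, for all $r\ge2$ and $s\ge1$, every family of more than $(C'r\ln(s+1))^s$ sets of size $s$ contains a sunflower with $r$ petals.
\end{thm}

\section{Comparison of parameters}\label{sec:comp}

Our first theorem answers the question of Fink and Jacobson.

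\begin{thm}\label{thm:non}
For every $\ell\ge3$ there is a connected bipartite graph $G$ with $\delta(G)\ge\ell$ and
$$\gamma_3(G)=\gamma_4(G)=\dots=\gamma_\ell(G).$$
Consequently, $f(k)$ exists if and only if $k\le2$.
\end{thm}

The main theorem gives the exact order of growth of $f(k,n)$. It determines the leading constant up to a factor $1+O(1/k)$.

\begin{thm}\label{thm:threshold}
For every fixed $k\ge3$, as $n\to\infty$,
$$(\alpha_k-o(1))\ln\ln n\le f(k,n)\le(\beta_{k+1}+o(1))\ln\ln n.$$
In particular, $\frac12(k-2)^2\ln\ln n\le f(k,n)\le\frac12k(k+1)\ln\ln n$ for all sufficiently large $n$.
\end{thm}

The upper bound holds even with the maximum degree in place of $n$; see Theorem~\ref{thm:upper}. The next result shows that every pattern of growth is possible from $k=3$ on.

\begin{thm}\label{thm:incr}
Let $\ell\ge4$, and let $a_3,\dots,a_{\ell-1}$ be nonnegative integers. There is a connected graph $G$ with $\delta(G)\ge\ell$ and $\gamma_{j+1}(G)-\gamma_j(G)=a_j$ for all $3\le j<\ell$.
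\end{thm}

For regular subgraphs we obtain the following.

\begin{thm}\label{thm:ES}
For every fixed $r\ge3$, as $n\to\infty$,
$$(2\alpha_r-o(1))\ln\ln n\le d(r,n)\le(2\beta_r+o(1))\ln\ln n.$$
In particular, $(r-2)^2\ln\ln n\le d(r,n)\le r(r-1)\ln\ln n$ for all sufficiently large $n$.
\end{thm}

In Theorems~\ref{thm:threshold} and~\ref{thm:ES}, the second statement follows from the first by Proposition~\ref{prp:const}. Table~\ref{tab} lists the bounds and the places where they are proved.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c||c|c|}
\hline
&\multicolumn{2}{c||}{$f(k,n)/\ln\ln n$}&\multicolumn{2}{c|}{$d(k,n)/\ln\ln n$}\\
&at least&at most&at least&at most\\
\hline\hline
$k=3$&$0.99$&$4.77$&$1.98$&$4.16$\\ \hline
$k=4$&$3.22$&$8.44$&$6.45$&$9.53$\\ \hline
any $k\ge3$&$(k-2)^2/2$&$k(k+1)/2$&$(k-2)^2$&$k(k-1)$\\ \hline\hline
proved in&Section~\ref{ss:sharp}&Section~\ref{ss:dom}&Section~\ref{ss:sharp}&Section~\ref{ss:reg}\\ \hline
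\end{tabular}
\caption{The two thresholds for large $n$. By contrast, $f(1,n)=3$ and $f(2,n)=5$ for $n\ge8$.}\label{tab}
\end{table}

\section{Proofs of upper bounds}\label{sec:upper}

\subsection{Many matchings with a common vertex set}

Both upper bounds rest on the following lemma. The function $w$ will be the degree in a graph that contains $B$.

\begin{lem}\label{lem:match}
Let $r\ge3$ and $\beta>\beta_r$. There is a constant $c=c(r,\beta)\ge3$ with the following property. Let $R,\Delta\ge3$, let $B=(X,Y)$ be a bipartite graph with $X\ne\emptyset$, and let $w:Y\to\mathbb R$. Suppose that
\begin{enumerate}[(i)]
\item $\max\{R^c,\deg_B(y)\}\le w(y)\le\Delta$ for all $y\in Y$;
\item for every $d\ge1$, at most $R|X|/d$ vertices $y$ satisfy $w(y)\ge d$;
\item every $x\in X$ has at least $\beta\ln\ln\Delta+r$ neighbors.
\end{enumerate}
Then there are $r$-element sets $L(x)\subseteq N(x)$ for $x\in X$, an integer $s\ge1$, a set $S_0\subseteq Y$, and a family $\F$ of more than $R^s$ subsets of $X$ of size $s$, such that for every $M\in\F$ the sets $L(x)$, $x\in M$, partition $S_0$.
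\end{lem}

\begin{proof}
Put $q=|X|$, $\mu=e^{1/\beta}$ and $\varepsilon=1-\varphi_r(\mu)$. Since $\beta>\beta_r$, we have $0<\varepsilon<1$.

\medskip\noindent\emph{Step 1: choosing $L(x)$.}
Fix $x\in X$, and let $u_1\le\dots\le u_p$ be the values of $\ln w$ on the neighbors of $x$. They lie in $[1,\ln\Delta]$. We claim that some $i\in\{r,\dots,p\}$ satisfies
\begin{equation}\label{eq:window}
\sum_{j=1}^{r-1}(u_i-u_{i-j})\le(1-\varepsilon)u_i.
\end{equation}
Suppose not. As $1-\varepsilon=r-1-\sum_{j=1}^{r-1}\mu^{-j}$, we then have
$$u_i\sum_{j=1}^{r-1}\mu^{-j}>\sum_{j=1}^{r-1}u_{i-j}\qquad\text{for all }i\ge r.$$
The inequality $u_i\ge\mu^{i-r+1}$ is trivial for $i<r$, so it follows by induction for all $i$. Hence $\mu^{p-r+1}\le\ln\Delta$, that is, $p\le\beta\ln\ln\Delta+r-1$. This contradicts (iii).

Choose $i$ as in~\eqref{eq:window}, and let $L(x)$ consist of the neighbors with indices $i-r+1,\dots,i$, in this order. The \emph{type} of $x$ is $(a_1,\dots,a_r)$, where $a_j$ is the integer part of the value of $\ln w$ on the $j$th member of $L(x)$. Writing $a=a_r$, we get from (i) and~\eqref{eq:window} that
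\begin{equation}\label{eq:type}
a\ge(c-1)\ln R\ge c-1,\qquad \sum_{j=1}^r(a-a_j)\le(1-\varepsilon)a+r.
\end{equation}
At most $a^{r-1}$ types have last entry $a$, and $\sum_{a\ge2}a^{-2}<1$. So there is a type $(a_1,\dots,a_r)$, with last entry $a$, such that the set $X^*$ of vertices of this type satisfies $|X^*|\ge q/a^{r+1}$.

\medskip\noindent\emph{Step 2: counting matchings.}
Call $M\subseteq X^*$ a \emph{matching} if the sets $L(x)$, $x\in M$, are pairwise disjoint. Put
$$P=2er\,a^{r+1},\qquad s=\left\lceil\frac q{Pe^a}\right\rceil.$$
By (ii) with $d=e^a$ we have $1\le Rqe^{-a}$, and therefore $s\le2Rqe^{-a}$.

For $x\in X^*$, every member of $L(x)$ has degree less than $e^{a+1}$. So $L(x)$ meets $L(x')$ for fewer than $re^{a+1}$ vertices $x'\in X^*$, counting $x$ itself. Since $(s-1)re^{a+1}\le q/(2a^{r+1})\le|X^*|/2$, every matching of size less than $s$ can be extended in at least $|X^*|/2$ ways. The number of matchings of size $s$ is thus at least
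\begin{equation}\label{eq:many}
\frac{(|X^*|/2)^s}{s!}\ge\left(\frac{|X^*|}{2s}\right)^s\ge\left(\frac{e^a}{4Ra^{r+1}}\right)^s.
\end{equation}

\medskip\noindent\emph{Step 3: counting their vertex sets.}
Let $Y_j=\{y:w(y)\ge e^{a_j}\}$. By (ii), $|Y_j|\le Rqe^{-a_j}\le sRPe^{a-a_j}$. For a matching $M$ of size $s$, the $j$th members of the sets $L(x)$, $x\in M$, form an $s$-element subset of $Y_j$. By~\eqref{eq:type}, the number of possibilities for $\bigcup_{x\in M}L(x)$ is therefore at most
\begin{equation}\label{eq:few}
\prod_{j=1}^r\binom{|Y_j|}s\le\prod_{j=1}^r\bigl(eRPe^{a-a_j}\bigr)^s\le\bigl((e^2RP)^re^{(1-\varepsilon)a}\bigr)^s.
\end{equation}
Dividing~\eqref{eq:many} by~\eqref{eq:few}, we find a set $S_0$ that is the union for at least $K^s$ matchings, where
$$K=\frac{e^{\varepsilon a}}{4a^{r+1}(e^2P)^r\,R^{r+1}}.$$
The factor $4a^{r+1}(e^2P)^r$ is a polynomial in $a$ that depends only on $r$. If $c$ is large enough in terms of $r$ and $\varepsilon$, then by~\eqref{eq:type} the number $e^{\varepsilon a/2}$ exceeds both this factor and $R^{r+2}$. Then $K>R$, as required.
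\end{proof}

\subsection{The upper bound for $k$-domination}\label{ss:dom}

In a bipartite graph $(X,Y)$, call a pair $(S,T)$ with $T\subseteq X$ a \emph{saving} if
$$\emptyset\ne S\subseteq N_k(T)\qquad\text{and}\qquad|T|\le\Bigl(1-\frac1{2k+2}\Bigr)|S|.$$
We first show that savings exist, and then that one of them can be used to shrink a dominating set.

\begin{prp}\label{prp:saving}
Let $k\ge3$ and $\beta>\beta_{k+1}$. There is a constant $c_1>0$ with the following property. Let $\Delta\ge3$, and let $B=(X,Y)$ be a bipartite graph with $X\ne\emptyset$, $|Y|\le(2k+2)|X|$ and $\Delta(B)\le\Delta$. If every $x\in X$ has at least $\beta\ln\ln\Delta+c_1$ neighbors, then $B$ has a saving.
\end{prp}

\begin{proof}
Put $R=32k^3$ and $d_0=R^c$, where $c=c(k+1,\beta)$ is given by Lemma~\ref{lem:match}. Let $c_1=(4k+4)d_0+k+1$. Suppose that $B$ has no saving. Then $|N_k(T)|\le2|T|$ for all $T\subseteq X$.

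Let $Y_d$ be the set of vertices in $Y$ of degree at least $d$. We claim that
\begin{equation}\label{eq:tail}
|Y_d|\le16k^2|X|/d\qquad\text{for all }d\ge1.
\end{equation}
For $d<4k$ this follows from $|Y|\le(2k+2)|X|$. For $d\ge4k$, put each vertex of $X$ into $T$ independently with probability $4k/d$. The number of neighbors that a vertex of $Y_d$ has in $T$ is binomial with mean at least $4k$. By Chebyshev's inequality it is at least $k$ with probability at least $1/2$. Taking expectations in $|N_k(T)|\le2|T|$ gives $|Y_d|/2\le8k|X|/d$, which proves~\eqref{eq:tail}.

At most $(2k+2)d_0|X|$ edges meet $Y\setminus Y_{d_0}$. So the set $X'$ of vertices in $X$ with at most $(4k+4)d_0$ neighbors in $Y\setminus Y_{d_0}$ has size at least $|X|/2$. The subgraph induced by $X'\cup Y_{d_0}$ satisfies the hypotheses of Lemma~\ref{lem:match} with $r=k+1$ and $w=\deg_B$; condition (ii) follows from~\eqref{eq:tail}. Let $L$, $s$, $S_0$ and $\F$ be given by the lemma.

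Next we pass to a subfamily in which no vertex is frequent, as in the proofs of the sunflower lemma~\cite{ALWZ}. For $Z\subseteq X'$ let $\F_Z=\{M\setminus Z: Z\subseteq M\in\F\}$. Choose $Z$ maximal subject to $|\F_Z|>R^{s-|Z|}$; the empty set satisfies this inequality. Then $t=s-|Z|$ is at least $1$. By maximality, every vertex lies in fewer than $|\F_Z|/R$ members of $\F_Z$. For every $M\in\F_Z$, the sets $L(x)$, $x\in M$, partition the same set
$$S=S_0\setminus\bigcup_{x\in Z}L(x),\qquad|S|=(k+1)t.$$
For $y\in S$, let $x_M(y)$ be the vertex $x\in M$ with $y\in L(x)$. If $M$ is a uniformly random member of $\F_Z$, then $x_M(y)$ takes each value with probability less than $1/R$. In particular, $y$ has at least $k$ neighbors.

Choose $M_1,\dots,M_k\in\F_Z$ uniformly and independently. For $y\in S$, let $\xi(y)$ be the number of pairs $i<j$ with $x_{M_i}(y)=x_{M_j}(y)$. Then $y$ has at least $k-\xi(y)$ neighbors in $M_1\cup\dots\cup M_k$. The expectation of $\sum_{y\in S}\xi(y)$ is at most $(k+1)t\binom k2/R\le t/2$, so we may fix a choice for which this sum is at most $t/2$. Adding the missing neighbors of each $y\in S$ to $M_1\cup\dots\cup M_k$, we obtain a set $T$ with $S\subseteq N_k(T)$ and $|T|\le(k+\frac12)t$. Thus $(S,T)$ is a saving, a contradiction.
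\end{proof}

The following theorem implies the upper bound in Theorem~\ref{thm:threshold}.

\begin{thm}\label{thm:upper}
Let $k\ge3$ and $\beta>\beta_{k+1}$. There is a constant $c_2$ such that $\gamma_k(G)<\gamma_\ell(G)$ whenever $\delta(G)\ge k$ and $\ell\ge\beta\ln\ln\Delta(G)+c_2$.
\end{thm}

\begin{proof}
Let $c_2=c_1+k$, with $c_1$ from Proposition~\ref{prp:saving}, and note that $\ell>k$. Let $D$ be a minimum $\ell$-dominating set, let $X=V(G)\setminus D$, and suppose that $\gamma_k(G)=|D|$.

If some $v\in D$ had $k$ neighbors in $D$, then $D\setminus\{v\}$ would be $k$-dominating. Hence $G[D]$ has maximum degree less than $k$, and so it has an independent set $I$ with $|I|\ge|D|/k$. Since $\delta(G)\ge k$, the set $V(G)\setminus I$ is $k$-dominating. Its size $|X|+|D|-|I|$ is therefore at least $|D|$, which gives $|D|\le k|X|$.

For $Y\subseteq D$, let $X(Y)$ be the set of vertices in $X$ with more than $\ell-k$ neighbors in $Y$. Only these vertices of $X$ can become short of neighbors when $Y$ is removed from $D$. Choose a nonempty set $Y\subseteq D$ that is minimal subject to
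$$|Y|\le(2k+2)|X(Y)|.$$
Such a set exists because $X(D)=X$. Fix $y_0\in Y$, and consider the bipartite graph formed by the edges between $X(Y)$ and $Y\setminus\{y_0\}$. In it, every vertex of $X(Y)$ has at least $\ell-k$ neighbors. By Proposition~\ref{prp:saving}, it has a saving $(S,T)$. As $S$ is a nonempty proper subset of $Y$, the minimality of $Y$ gives $|X(S)|<|S|/(2k+2)$. Hence the set
$$D'=(D\setminus S)\cup T\cup X(S)$$
is smaller than $D$. Every vertex of $S$ has at least $k$ neighbors in $T$. Every other vertex outside $D'$ lies in $X\setminus X(S)$, so it has at least $\ell-(\ell-k)=k$ neighbors in $D\setminus S$. Thus $D'$ is $k$-dominating, a contradiction.
\end{proof}

\subsection{The upper bound for regular subgraphs}\label{ss:reg}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ES}]
Fix $\beta>\beta_r$ and $\theta>0$, and let $n$ be large. Suppose that $G$ has $n$ vertices, $m\ge(\beta+\theta)n\ln\ln n$ edges, and no $r$-regular subgraph. It suffices to derive a contradiction. By Theorem~\ref{thm:JS}, $m\le Cn\ln\ln n$.

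Put $R=(\ln n)^2$ and $c=c(r,\beta)$. Let $X_0$ be the set of vertices of degree at most $\ln n$, and let $Y$ be the set of vertices of degree at least $R^c$. These sets are disjoint. The graph $G-X_0$ has at most $2m/\ln n$ vertices, so it has $o(n)$ edges by Theorem~\ref{thm:JS}. The graph $G-Y$ has maximum degree less than $R^c$, so it has $O(n\ln\ln\ln n)$ edges by the same theorem. Hence at least $(\beta+\theta-o(1))n\ln\ln n$ edges join $X_0$ to $Y$.

Let $X$ be the set of vertices in $X_0$ with at least $\beta\ln\ln n+r$ neighbors in $Y$. Counting the edges between $X_0$ and $Y$ gives $|X|\ln n\ge(\theta-o(1))n\ln\ln n$, so $|X|\ge n/\ln n$. For every $d\ge1$, the number of vertices of degree at least $d$ is at most $2m/d\le R|X|/d$. We may therefore apply Lemma~\ref{lem:match} to the edges between $X$ and $Y$, with $w=\deg_G$ and $\Delta=n$.

The resulting family $\F$ has more than $R^s$ members of size $s\le n$. By Theorem~\ref{thm:sun}, it contains a sunflower $M_1,\dots,M_r$, say with core $Z$. The sets $M_i\setminus Z$ are nonempty and pairwise disjoint. For each $i$, the sets $L(x)$, $x\in M_i\setminus Z$, partition $S_0\setminus\bigcup_{x\in Z}L(x)$. So the edges $xy$ with $x\in\bigcup_i(M_i\setminus Z)$ and $y\in L(x)$ form an $r$-regular subgraph, a contradiction.
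\end{proof}

\section{Examples of sharpness and non-existence}\label{sec:sharp}

\subsection{The main family of graphs}

As in~\cite{PRS}, the side $Y$ consists of layers of rapidly decreasing size, and each vertex of $X$ picks one random neighbor in each layer. For a set $T\subseteq X$, the layers much smaller than $T$ contribute little to $N_k(T)$, and no layer contributes more than $|T|/k$ vertices. So $|N_k(T)|\ge|T|$ would require contributions from about $k$ layers or more. Most of these are much larger than $T$, which makes such an event unlikely.

\begin{prp}\label{prp:sparse}
Let $k\ge3$ and $0<\alpha<\alpha_k$. For every sufficiently large $q$ there is a $k$-sparse graph $B=(X,Y)$ with
$$|X|=q,\qquad|Y|=o(q),\qquad\delta(B)\ge(\alpha-o(1))\ln\ln q.$$
\end{prp}

\begin{proof}
Put $\lambda=e^{1/\alpha}$ and $\sigma=\sum_{j=0}^{k-1}\lambda^{-j}=k-\varphi_k(\lambda)$. Since $\varphi_k(\lambda)>k/(k-1)$, we have $(k-1)(1-\sigma/k)>1$. Choose $\eta>0$ so small that
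$$\kappa=(k-1)\bigl(1-\eta-(1+\eta)\sigma/k\bigr)-1>0.$$
Let $v_i=\lambda^{i-1}(\ln\ln q)^2$, and let $\ell$ be the largest index with $v_\ell\le\ln q$. Then $\ell=(\alpha-o(1))\ln\ln q$, and $\ln\ell=o(v_1)$.

Let $Y$ be the disjoint union of sets $Y_1,\dots,Y_\ell$ of sizes $m_i=\lceil qe^{-v_i}\rceil\le2qe^{-v_i}$. Thus $|Y|\le2\ell qe^{-v_1}=o(q)$. Join each $x\in X$ to one uniformly random vertex of each $Y_i$, making all choices independently. Every vertex of $X$ has degree $\ell$. The degree of a vertex of $Y$ is binomial with mean at least $e^{v_1}/2\ge(\ln q)^2$. By Chernoff's inequality, with probability $1-o(1)$ all these degrees are at least $\ell$.

If $B$ is not $k$-sparse, there are sets $T\subseteq X$ and $S\subseteq N_k(T)$ with $|S|=|T|=t$, for some $1\le t\le|Y|$. We bound the probability of this for a fixed $t$. Put $u=\ln(q/t)$, so that $u\ge v_1-\ln(2\ell)\ge v_1/2$. Let
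$$I=\{i\le\ell:v_i\le(1+\eta)u\},\qquad s_i=|S\cap Y_i|\quad(i\in I).$$
The layers with index outside $I$ have at most $2\ell qe^{-(1+\eta)u}=2\ell e^{-\eta u}t\le\eta t$ vertices in total. Also, exactly $t$ edges join $T$ to each layer. Hence
\begin{equation}\label{eq:si}
0\le s_i\le t/k,\qquad(1-\eta)t\le\sum_{i\in I}s_i\le t.
\end{equation}
Listed in decreasing order, the numbers $v_i$, $i\in I$, are at most $(1+\eta)u\lambda^{-j}$ for $j=0,1,\dots$, respectively. Together with~\eqref{eq:si}, this gives $\sum_{i\in I}s_iv_i\le(1+\eta)tu\sigma/k$. Therefore
\begin{equation}\label{eq:cost}
(k-1)\sum_{i\in I}s_i(u-v_i)\ge(1+\kappa)tu.
\end{equation}

Fix a vector $(s_i)_{i\in I}$ satisfying~\eqref{eq:si}. There are at most $(eq/t)^t=e^{t+tu}$ choices of $T$. For each $i\in I$ there are at most $m_i^{s_i}/s_i!$ choices of $S\cap Y_i$, and at most $t^{ks_i}$ ways to prescribe $k$ neighbors in $T$ for each of its vertices. The prescribed edges are all present with probability either $0$ or $\prod_{i\in I}m_i^{-ks_i}$. Since $t/m_i\le e^{v_i-u}$, inequality~\eqref{eq:cost} shows that the probability for this vector is at most
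$$e^{t+tu}\prod_{i\in I}\frac{t^{s_i}}{s_i!}\Bigl(\frac t{m_i}\Bigr)^{(k-1)s_i}\le e^{t-\kappa tu}\prod_{i\in I}\frac{t^{s_i}}{s_i!}.$$
By the multinomial theorem, the sum of the last product over all vectors is at most $\sum_{s\le t}(\ell t)^s/s!\le(e\ell)^t$. So $B$ fails to be $k$-sparse with probability at most
$$\sum_{t\ge1}\bigl(e^2\ell e^{-\kappa v_1/2}\bigr)^t=o(1).\qedhere$$
\end{proof}

\subsection{Non-existence of $f(k)$ and sharpness of the bounds}\label{ss:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
By Proposition~\ref{prp:sparse} there is a $3$-sparse graph of minimum degree at least $\ell$. Each of its components has the same two properties, and Proposition~\ref{prp:basic}(b) applies to it. The existence of $f(1)$ and $f(2)$ is due to~\cite{FJ1} and~\cite{CJ}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:threshold} and~\ref{thm:ES}]
Fix $0<\alpha<\alpha_k$ and $0<\theta<1$, and let $B$ be given by Proposition~\ref{prp:sparse} with $q=\lfloor(1-\theta)n\rfloor$. For large $n$ it has at most $n$ vertices. Let $\ell=\delta(B)$, so that $\ell\ge(\alpha-o(1))\ln\ln n$. By Proposition~\ref{prp:basic}(b) we have $\gamma_k(B)=\gamma_\ell(B)$, and hence $f(k,n)>\ell$.

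Adding isolated vertices to $B$ gives an $n$-vertex graph of average degree at least $2\ell q/n$. By Proposition~\ref{prp:basic}(c) it has no $k$-regular subgraph. Hence $d(k,n)\ge(2\alpha(1-\theta)-o(1))\ln\ln n$. Now let $\alpha\to\alpha_k$ and $\theta\to0$.
\end{proof}

\subsection{Prescribed increments}

\begin{proof}[Proof of Theorem~\ref{thm:incr}]
Let $B=(X,Y)$ be $3$-sparse with $\delta(B)\ge\ell+1$. Take $h=1+\sum_ja_j$ disjoint copies of $B$, and for each $j$ give the label $j$ to $a_j$ of them, leaving one copy unlabeled. In each copy with label $j$, mark one vertex $z\in X$, delete all but $j$ of the edges at $z$, and join $z$ to $\ell$ other vertices of $X$ in the same copy. Finally, turn the set of all unmarked vertices in all copies of $X$ into a clique. The resulting graph $G$ is connected, and $\delta(G)\ge\ell$.

Let $3\le i\le\ell$. The copies of $Y$, together with the marked vertices of the copies with label less than $i$, form an $i$-dominating set of size $h|Y|+\sum_{j<i}a_j$.

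Conversely, let $D$ be an $i$-dominating set, and consider one copy of $B$. Its vertices in $Y$ have received no new neighbors, so $Y\setminus D\subseteq N_3(D\cap X)$, where $N_3$ is taken in $B$. By sparseness, $D$ meets this copy either in exactly $Y$ or in more than $|Y|$ vertices. The first case is impossible if the copy has label $j<i$, since its marked vertex would have only $j$ neighbors in $D$. Therefore $\gamma_i(G)=h|Y|+\sum_{j<i}a_j$.
\end{proof}

\section{Algorithmic and complexity issues}\label{sec:algo}

Sparse graphs allow us to raise the degrees in a bipartite graph without creating new ways to shrink a dominating set. For a bipartite graph $B=(X,Y)$ put
$$g_j(B)=\max_{T\subseteq X}\bigl(|N_j(T)|-|T|\bigr)\ge0.$$

\begin{lem}\label{lem:pad}
Fix $\ell\ge3$. Given a bipartite graph $B=(X_0,Y_0)$, one can construct in polynomial time a bipartite graph $G=(X,Y)$ with $\delta(G)\ge\ell$ and $\gamma_j(G)=|Y|-g_j(B)$ for all $3\le j\le\ell$.
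\end{lem}

\begin{proof}
First attach $\ell$ new leaves to each vertex of $Y_0$ and add them to $X_0$. This does not change $g_j(B)$, because removing such a leaf from $T$ decreases $|N_j(T)|$ by at most one. We keep the notation $B=(X_0,Y_0)$.

Fix a $3$-sparse graph of minimum degree at least $\ell$. For each $x\in X_0$ take a new copy $(X_x,Y_x)$ of it, and identify $x$ with a vertex of $X_x$. This gives $G$, with $X=\bigcup_xX_x$ and $Y=Y_0\cup\bigcup_xY_x$.

For every $T\subseteq X$, sparseness gives $|N_j(T)\cap Y_x|\le|T\cap(X_x\setminus\{x\})|$. Hence $|N_j(T)|-|T|\le g_j(B)$, and $\gamma_j(G)\ge|Y|-g_j(B)$ by Proposition~\ref{prp:basic}(a). Conversely, let $T\subseteq X_0$ attain $g_j(B)$. Removing $N_j(T)\cap Y_0$ from $Y$ and adding $T$ gives a $j$-dominating set, since every vertex of $X_x$ keeps its neighbors in $Y_x$. This set has size $|Y|-g_j(B)$.
\end{proof}

\begin{thm}\label{thm:NP}
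For all fixed $3\le k<\ell$, it is {\sf NP}-hard to decide whether $\gamma_k(G)<\gamma_\ell(G)$. This holds even for bipartite graphs with $\delta(G)\ge\ell$ that are given together with a minimum $\ell$-dominating set.
\end{thm}

\begin{proof}
We reduce from {\sc Vertex Cover}~\cite{GJ}. Let $H$ be a graph with edges $e_1,\dots,e_m$, where $m\ge1$, and let $0\le b\le|V(H)|$. By Lemma~\ref{lem:pad}, it suffices to construct a bipartite graph $B$ such that $g_\ell(B)=0$, and $g_k(B)>0$ exactly when $H$ has a vertex cover of size at most $b$. The side $Y$ of the graph $G$ from the lemma is then a minimum $\ell$-dominating set.

The graph $B$ consists of the set $V(H)$, placed on the first side, and $b+1$ disjoint \emph{chains}. For each $i\in\{1,\dots,m\}$, a chain has a vertex $z_i$ and a set $A_i$ of $k-1$ vertices on the first side, and a set $C_i$ of $k$ vertices on the second side. Put $z_0=z_1$. All vertices of $C_i$ are adjacent to all vertices of $A_i$. In addition,
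\begin{itemize}
\item $k-2$ vertices of $C_i$ are adjacent to $z_i$;
\item another vertex of $C_i$ is adjacent to $z_{i-1}$;
\item the remaining vertex of $C_i$, called \emph{special}, is adjacent to both ends of $e_i$.
\end{itemize}
The chain has one more vertex $y^*$ on the second side, adjacent to $A_m\cup\{z_m\}$.

On the second side, special vertices have degree $k+1$ and all others have degree $k$. So $N_\ell(T)$ contains only special vertices, and contains the one in $C_i$ only if $A_i\subseteq T$. Hence $g_\ell(B)=0$.

Suppose that $W$ is a vertex cover with $|W|\le b$. Let $T$ consist of $W$ and the first sides of all chains. Then $|N_k(T)|=(b+1)(km+1)>b+(b+1)km\ge|T|$.

Conversely, suppose that $|N_k(T)|>|T|$, and let $W=T\cap V(H)$. For a fixed chain put
$$h_i=|N_k(T)\cap C_i|-|T\cap(A_i\cup\{z_i\})|.$$

\noindent\textbf{Claim.} \emph{We have $h_i\le0$. If $h_i=0$ and $z_i\in T$, then $C_i\subseteq N_k(T)$.}

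\smallskip
If $A_i\not\subseteq T$, then only the special vertex of $C_i$ can lie in $N_k(T)$. As $k\ge3$, this requires $T\cap A_i\ne\emptyset$. So $h_i\le0$, with strict inequality if $z_i\in T$. If $A_i\subseteq T$ and $z_i\notin T$, then $h_i\le2-(k-1)\le0$. If $A_i\cup\{z_i\}\subseteq T$, then $h_i=|N_k(T)\cap C_i|-k$. This proves the claim.

\smallskip
By the claim, a chain contributes at most $1$ to $|N_k(T)|-|T|$, with equality only if $y^*\in N_k(T)$ and all $h_i$ vanish. In that case $z_m\in T$. Applying the claim for $i=m,m-1,\dots,1$ in turn, we get $C_i\subseteq N_k(T)$, and hence $z_{i-1}\in T$ and $W\cap e_i\ne\emptyset$. Since $|N_k(T)|>|T|$, some chain does contribute $1$, so $W$ is a vertex cover. Moreover, $0<|N_k(T)|-|T|\le b+1-|W|$, so $|W|\le b$.
\end{proof}

Two questions are left open by our results.
\begin{itemize}
\item For fixed $k$, a factor $1+O(1/k)$ remains between the bounds in Theorems~\ref{thm:threshold} and~\ref{thm:ES}. Do $f(k,n)/\ln\ln n$ and $d(k,n)/\ln\ln n$ converge to $\alpha_k$ and $2\alpha_k$, respectively? For $k=3$ this would give $f(3,n)\sim\log_{1+\sqrt3}\ln n$.
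\item The proof of Theorem~\ref{thm:upper} selects from an exponentially large family of matchings. Given an $\ell$-dominating set, with $\ell$ above the bound of that theorem, can a smaller $k$-dominating set be found in polynomial time?
\end{itemize}

\end{document}
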